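# A short proof that continuous weakly quasiregular maps need not be quasiregular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hencl and Zhang proved that for $n\ge3$ and $1<p<nK/(K+1)$ there are bounded continuous weakly $K$-quasiregular maps in $W^{1,p}$ that are not quasiregular. We give a short proof. By solving one linear equation, we obtain a continuous map whose gradient has exactly the same distribution as the gradient of the unbounded map $x\mapsto |x|^{-1-1/K}x$. The distortion bound, the sign of the Jacobian, the range of exponents and the failure of quasiregularity all follow from this identity.

## 1. Background and statement

Let $\Omega\subset\mathbb R^n$ be open and let $K\ge1$. A map $f\in W^{1,1}_{\rm loc}(\Omega;\mathbb R^n)$ is *weakly $K$-quasiregular* if $\det Df\ge0$ a.e. or $\det Df\le0$ a.e., and
$$\max_{|\xi|=1}|Df(x)\xi|\le K\min_{|\xi|=1}|Df(x)\xi|\qquad\text{for a.e. }x.$$
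A *quasiregular* map must in addition belong to $W^{1,n}_{\rm loc}$.

Throughout, $B$ is the open unit ball, matrices carry the operator norm, and
$$s=1+\frac1K,\qquad q=\frac ns=\frac{nK}{K+1},\qquad \Phi(x)=|x|^{-s}x .$$
For $x\neq0$, the symmetric matrix
$$D\Phi(x)=|x|^{-s}\Big(I-s\,\frac{x\otimes x}{|x|^2}\Big)$$
has the eigenvalue $|x|^{-s}$ with multiplicity $n-1$ and the simple eigenvalue $-|x|^{-s}/K$. Hence
$$\det D\Phi<0,\qquad \max_{|\xi|=1}|D\Phi\,\xi|=K\min_{|\xi|=1}|D\Phi\,\xi|,\qquad \int_B|D\Phi|^p<\infty\iff p<q. \tag{1}$$

**Known results.** Iwaniec and Martin [IM, Theorem 12.1] placed copies of $\Phi$ in a packing of $\Omega$ by balls. This gives weakly $K$-quasiregular maps in $W^{1,p}$, $p<q$, that are not quasiregular, but these maps are unbounded. Hencl and Zhang [HZ, Theorem 1.2] obtained bounded continuous examples for every $n\ge3$, every bounded domain and every $1<p<q$. Theirs is the only proof of this result that I know. Related Hölder continuous very weak solutions of planar elliptic equations have been constructed by convex integration [AFS, KMSX].

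We prove the Hencl–Zhang theorem in the following form.

**Theorem.** *Let $n\ge2$ and $K\ge1$ satisfy $q>1$, which is automatic if $n\ge3$. Let $\Omega\subset\mathbb R^n$ be nonempty, bounded and open. There is a map $f\in C(\overline\Omega;\mathbb R^n)\cap W^{1,1}(\Omega;\mathbb R^n)$, equal to the identity on $\partial\Omega$, such that*
$$\frac{|\{x\in\Omega: Df(x)\in E\}|}{|\Omega|}=\frac{|\{x\in B: D\Phi(x)\in E\}|}{|B|}\qquad\text{for all Borel }E\subset\mathbb R^{n\times n}. \tag{2}$$
*This map is bounded, is weakly $K$-quasiregular, and belongs to $W^{1,p}(\Omega;\mathbb R^n)$ for every $1\le p<q$. It does not belong to $W^{1,q}_{\rm loc}(\Omega;\mathbb R^n)$, so it is not quasiregular.*

**What is new.** The contribution is the proof, which rests on the identity (2). The idea is that $\Phi$ is self-similar: it consists of a Lipschitz piece on the annulus $\frac12<|x|<1$ and *one* rescaled copy of itself on $\frac12B$. We ask instead for a map with the same piece on the annulus and *many small* copies of itself on $\frac12B$. The distribution of the gradient depends only on the total volume of the copies, so it does not change. The supremum norm depends on their radii, so the problem becomes a contraction in a space of continuous maps.

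Besides the contraction principle, we use only the following form of Vitali's theorem [EG, §1.5.1, Corollary 2]. For any $\delta>0$, every open set $U\subset\mathbb R^n$ is, up to a null set, a countable disjoint union of open balls of radius at most $\delta$ whose closures lie in $U$.

## 2. Proof of the theorem

Let $X$ be the Banach space of continuous maps $u\in W^{1,1}(\mathbb R^n;\mathbb R^n)$ that vanish outside $B$, with norm $\|u\|_\infty+\|Du\|_1$.

Given a bounded open set $U$, fix a Vitali packing of $U$ by balls $B(c_j,r_j)$ with $r_j\le2^{-n}$. For $u\in X$, put a copy of $u$ in each ball:
$$P_Uu(x)=\sum_j r_j\,u\Big(\frac{x-c_j}{r_j}\Big).$$
The $j$-th term vanishes outside the $j$-th ball. Its supremum norm is $r_j\|u\|_\infty$, and its gradient has $L^1$ norm $r_j^n\|Du\|_1$. Since the balls are disjoint and $\sum_j r_j^n=|U|/|B|<\infty$, the series converges uniformly and in $W^{1,1}$. So $P_Uu$ is a continuous Sobolev map that vanishes outside $U$, and
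$$D(P_Uu)(c_j+r_jy)=Du(y)\qquad\text{for a.e. }y\in B. \tag{3}$$
For $U=\frac12B$ we have both $r_j\le2^{-n}$ and $\sum_j r_j^n=2^{-n}$. Thus $P=P_{\frac12B}$ is a linear operator on $X$ of norm at most $2^{-n}$.

**Step 1: a linear equation.** Put $\lambda=2^s$ and define the Lipschitz map
$$g(x)=\begin{cases}\lambda x,&|x|\le\frac12,\\ \Phi(x),&\frac12\le|x|\le1,\\ x,&|x|\ge1.\end{cases}$$
Then $g-\mathrm{id}\in X$. Since $q>1$, we have $\|\lambda P\|\le2^{s-n}<1$, so the equation
$$u=(g-\mathrm{id})+\lambda Pu \tag{4}$$
has a solution $u\in X$. Let $h=\mathrm{id}+u=g+\lambda Pu$. Then $h=\Phi$ on the annulus $\frac12<|x|<1$. On the balls that pack $\frac12B$, formula (3) gives
$$Dh(c_j+r_jy)=\lambda I+\lambda Du(y)=\lambda Dh(y)\qquad\text{for a.e. }y\in B. \tag{5}$$

**Step 2: $Dh$ and $D\Phi$ have the same distribution on $B$.** For a Borel set $E$ of matrices, put
$$\mu(E)=|\{x\in B:Dh(x)\in E\}|,\qquad \nu(E)=|\{x\in B:D\Phi(x)\in E\}|.$$
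The annulus contributes equally to $\mu(E)$ and $\nu(E)$. By (5), the ball $\frac12B$ contributes $\sum_jr_j^n\mu(\lambda^{-1}E)=2^{-n}\mu(\lambda^{-1}E)$ to $\mu(E)$. Since $D\Phi(y/2)=\lambda D\Phi(y)$, it contributes $2^{-n}\nu(\lambda^{-1}E)$ to $\nu(E)$. Therefore
$$(\mu-\nu)(E)=2^{-n}(\mu-\nu)(\lambda^{-1}E).$$
So the number $m=\sup_E|\mu(E)-\nu(E)|\le|B|$ satisfies $m\le2^{-n}m$. Hence $\mu=\nu$.

**Step 3: conclusion.** Let $f=\mathrm{id}+P_\Omega u$. This map lies in $W^{1,1}(\Omega;\mathbb R^n)$. It is continuous on $\mathbb R^n$, hence bounded on $\Omega$, and it is the identity outside $\Omega$.

By (3), on each ball of the packing of $\Omega$ the gradient $Df$ is a rescaled copy of $Dh|_B$. By Step 2, identity (2) holds with any one of these balls in place of $\Omega$. Summing over the balls gives (2).

Now (1) shows that $f$ is weakly $K$-quasiregular and that $Df\in L^p(\Omega)$ for all $p<q$. It also shows that $|Df|^q$ has infinite integral over each ball of the packing. These balls are compactly contained in $\Omega$, so $f\notin W^{1,q}_{\rm loc}$. As $q<n$, the map $f$ is not quasiregular. $\blacksquare$

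## 3. Complements

These remarks are not needed for the theorem.

**Orientation.** Our map has $\det Df<0$ a.e., as in [HZ]. Composing it with a reflection gives a bounded continuous counterexample with $\det Df>0$ a.e.

**The endpoint.** Since $|D\Phi(x)|=|x|^{-s}$, identity (2) gives the exact formulas
$$|\{x\in\Omega:|Df(x)|>t\}|=|\Omega|\,t^{-q}\quad(t\ge1),\qquad \int_\Omega|Df|^p=\frac{q}{q-p}\,|\Omega|\quad(1\le p<q).$$
So even continuity together with a gradient in weak $L^q$ does not force quasiregularity.

**Hölder continuity.** Given $0<\alpha<1$, the map $f$ can be taken arbitrarily close to the identity in $C^{0,\alpha}(\overline\Omega)$. To see this, use radii at most $\delta\le 2^{-n}$ in both packings. At most two terms of the series contribute to $P_Uv(x)-P_Uv(x')$, so the Hölder seminorms on $\mathbb R^n$ satisfy
$$[P_Uv]_\alpha\le2\delta^{1-\alpha}[v]_\alpha .$$
Take $\delta$ so small that $2\lambda\delta^{1-\alpha}\le\frac12$. The solution $u=\sum_{k\ge0}(\lambda P)^k(g-\mathrm{id})$ of (4) then satisfies $[u]_\alpha\le2[g-\mathrm{id}]_\alpha$. Hence
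$$[f-\mathrm{id}]_\alpha\le4\delta^{1-\alpha}[g-\mathrm{id}]_\alpha .$$
Since $f-\mathrm{id}$ vanishes outside the bounded set $\Omega$, its full $C^{0,\alpha}$ norm tends to $0$ with $\delta$.

## 4. Comparison with the earlier proof, and credits

The geometric ingredients are not new. The map $\Phi$ and the ball packings come from [IM]. Truncating $\Phi$ and repacking the inner ball is the idea of [HZ], and expanding (4) as a Neumann series gives a self-similar instance of their construction. The operator $P_U$ is the standard rescaling and covering device; see [KMSX, §2.1]. Defining a self-similar object by a contraction is classical; see [H].

The simplification is that the generations of that construction never have to be defined or estimated.

- **Existence.** The proof in [HZ] builds inductively a sequence of packings, scales and piecewise defined maps. It checks continuity at each stage and passes to the limit twice, uniformly and then weakly in $W^{1,p}$. Here the single equation (4) does all of this.
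- **Properties.** The proof in [HZ] needs three separate arguments. It identifies the limit on the annuli of all generations and uses that they exhaust $\Omega$, to get the distortion and sign conditions. It estimates and sums the $p$-energies of all these annuli, to reach the exponent $q$. It uses topological degree to exclude quasiregularity. Here all three are replaced by the inequality $m\le2^{-n}m$ of Step 2, and no $L^p$ estimate with $p>1$ is made for any map other than $\Phi$.

The identity (2), the endpoint formulas and the Hölder bound are not stated in [HZ].
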